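\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\newtheorem{ques}{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dH}{\mathrm{dH}}
\newcommand{\dExt}{\mathrm{dExt}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ccd}{\mathrm{cd}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\dcoind}{\mathrm{dcoind}}
\newcommand{\Cc}{\mathcal{C}_c}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caR}{\mathcal{R}}
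\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\uE}{\underline{E}_{\mathfrak{C}}}
\newcommand{\limone}{\varprojlim\nolimits^1}

\begin{document}

\title[Rational duality for linear groups over local fields]{Rational duality for algebraic groups and\\ closed linear groups over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every linear algebraic group $\bG$ over a non-archimedean local field $K$, the rational discrete cohomology of $\bG(K)$ with coefficients in the standard bimodule is shown to be concentrated in a single degree, the cohomological dimension. This degree is the $K$-rank $r$ if the weights of a maximal split torus on the split unipotent radical lie in an open half-space, and it is $r+1$ otherwise. The group $\bG(K)$ is a rational duality group precisely in the first case. The same dichotomy holds for all closed subgroups of $\GL_n(K)$ with a cocompact amenable subgroup and, with integer coefficients, for the torsion-free $S$-arithmetic subgroups of any connected linear algebraic group over a number field.
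\end{abstract}

\maketitle

\section{Introduction}

The rational discrete cohomology $\dH^\bullet(G,-)$ of a totally disconnected locally compact (= t.d.l.c.) group $G$ was introduced by I.~Castellano and Th.~Weigel in \cite{CW}. The role of the group algebra is played by a bimodule $\Bi(G)$. As a left module it is isomorphic to the space $\Cc(G,\Q)$ of locally constant functions with compact support, and the two right actions differ by the modular function (cf. \cite[\S4.7]{CW}). One calls $G$ a \emph{rational duality group} of dimension $d$ when
\begin{itemize}
\item[(i)] $G$ is of type $\FP$, i.e., of type $\FP_\infty$ with $\ccd_\Q(G)<\infty$, and
\item[(ii)] $\dH^k(G,\Bi(G))$ vanishes in all degrees $k\neq d$.
\end{itemize}
By \cite[Thm.~A]{CW}, which rests on a theorem of A.~Borel and J-P.~Serre \cite{BS2}, the group of points of a simply connected semi-simple group over a non-archimedean local field is a rational duality group. Its dimension is the rank, and its building is a classifying space $\uE(G)$ for the family of compact open subgroups. The computation of $\ccd_\Q$ has since been extended to all groups acting properly and cocompactly on a locally finite building (cf. \cite{CMW}).

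A non-reductive group has in general no such action, and need not even be compactly generated. We show that (ii) holds nevertheless for \emph{every} linear algebraic group, and we determine when (i) holds.

Let $\bG$ be a smooth connected affine group over a non-archimedean local field $K$ of any characteristic. Let $\bS$ be a maximal split torus, and let $\bV$ be the largest split unipotent normal subgroup of $\bG$. In characteristic $0$ this is the unipotent radical. Consider the condition
\begin{itemize}
\item[(H)] there is a cocharacter $\lambda$ of $\bS$ such that $\langle\chi,\lambda\rangle>0$ for every weight $\chi$ of $\bS$ on $\Lie(\bV)$.
\end{itemize}

\begin{thmA}
Let $G=\bG(K)$ and $r=\dim(\bS)$. Put $d=r$ if \textup{(H)} holds, and $d=r+1$ otherwise.
\begin{itemize}
\item[(a)] One has $\ccd_\Q(G)=d$, and $\dH^k(G,\Bi(G))\neq0$ if, and only if, $k=d$.
\item[(b)] The following are equivalent: $G$ is a rational duality group; $G$ is of type $\FP_{r+1}$; condition \textup{(H)} holds.
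\item[(c)] The least dimension of an $\uE(G)$-space is $d$. If \textup{(H)} holds, there is a cocompact $\uE(G)$-space $X$ of dimension $r$, and
\[
\dH^r(G,\Cc(G,\Q))\simeq H^r_c(X,\Q)\simeq\Cc(\bU(K),\Q).
\]
\end{itemize}
\end{thmA}

Here $\bU$ is the split unipotent subgroup attached to a system of positive roots (cf. \S\ref{ss:structure}). The first isomorphism is equivariant for $G$, and the second for $\bU(K)\bS(K)$. For $\bV=1$ condition (H) is vacuous, and one recovers the duality theorem of \cite{CW}. For example, $K^n\rtimes\GL_n(K)$ and $K^n\rtimes\SL_n(K)$ both have dimension $n$ and both satisfy (ii), but only the first is a duality group.

Theorem A will be deduced from a result in which the group need not be algebraic. By a \emph{closed linear group} we mean a closed subgroup of a finite product $\prod_v\GL_{n_v}(K_v)$, where the $K_v$ are non-archimedean local fields. An amenable closed linear group has an open subgroup $B$ of finite index which is block triangular in a suitable sense; we call such a $B$ \emph{standard} (cf. \S\ref{ss:standard}). It has an open normal subgroup $N$, an ascending union of compact open subgroups, with $B/N\simeq\Z^r$. We say that $b\in B$ \emph{compacts} $N$ if there is a compact set $C\subseteq N$ such that every $g\in N$ satisfies $b^kgb^{-k}\in C$ for all large $k$. If such an element exists, $B$ is called \emph{compacting}.

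\begin{thmB}
Let $G$ be a closed linear group with a closed cocompact amenable subgroup $B$, which we may take to be standard, with $B/N\simeq\Z^r$. Put $d=r$ if $B$ is compacting, and $d=r+1$ otherwise.
\begin{itemize}
\item[(a)] One has $\ccd_\Q(G)=d$, and $\dH^k(G,\Bi(G))\neq0$ if, and only if, $k=d$.
\item[(b)] The following are equivalent: $G$ is a rational duality group; $G$ is of type $\FP_{r+1}$; $B$ is compacting.
\end{itemize}
\end{thmB}

In particular, every amenable closed linear group of type $\FP_\infty$ is a rational duality group. Concentration in one degree fails if either linearity or the amenable subgroup is dropped (cf. Remark~\ref{rem:sharp}). The proof works with integer coefficients. It therefore also extends the duality theorem of \cite{BS2} for $S$-arithmetic groups beyond the reductive case.

\begin{thmC}
Let $\bG$ be a connected linear algebraic group over a number field $F$, and let $e$ be the virtual cohomological dimension of its arithmetic subgroups. Let $S$ be a finite set of finite places, let $r$ be the sum of the $F_v$-ranks of $\bG$ for $v\in S$, and let $\Gamma\subseteq\bG(F)$ be a torsion-free $S$-arithmetic subgroup. Then $H^k(\Gamma,\Z[\Gamma])\neq0$ if, and only if, $k=\ccd(\Gamma)$. If \textup{(H)} holds over $F_v$ for all $v\in S$, then $\Gamma$ is a duality group of dimension $e+r$. Otherwise $\ccd(\Gamma)=e+r+1$, and $\Gamma$ is not of type $\FP$.
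\end{thmC}

The closest earlier results concern discrete soluble groups. P.~Kropholler \cite{Kr} characterized the soluble duality groups, and M.~Bridson and P.~Kropholler \cite{BK} studied when the cohomological dimension exceeds the Hirsch length by one. D.~Studenmund and K.~Wortman \cite{SW} proved concentration in one degree for lamplighter groups, Diestel--Leader groups and related groups acting on products of trees. The notion of a compacting element is taken from \cite{CCMT}.

The main step is the exact sequence of Proposition~\ref{prop:exact}. It is inspired by the Schneider--Stuhler complex, in the form given by R.~Meyer and M.~Solleveld \cite{MS}. Its proof is different: we label each cell by a least point, and show that the cells with a given label form an open convex subset of $\R^r$.

\section{Amenable closed linear groups}

\subsection{Standard groups}\label{ss:standard}
Let $\mathfrak o_v$ be the valuation ring of $K_v$, and let $\pi_v$ be a uniformizer. Divide the matrices of each factor $\GL_{n_v}(K_v)$ into blocks. Let $U$ be the product of the groups of block upper unitriangular matrices. Let $T$ be the product of the groups of block diagonal matrices with all diagonal blocks in $\pi_v^{\Z}\cdot\GL(\mathfrak o_v)$. If $T_0$ is the maximal compact subgroup of $T$, then $T/T_0$ is free abelian of finite rank.

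A closed linear group $B$ is \emph{standard} if $B\subseteq U\rtimes T$ for some choice of bases and blocks. In this case we put
\[
N=B\cap UT_0,\qquad \Lambda=B/N\simeq\Z^r,\qquad E=\Lambda\otimes\R=\R^r,
\]
and write $\bar b\in\Lambda$ for the image of $b\in B$. The following is a classical argument of H.~Furstenberg.

\begin{prop}
An amenable closed linear group $B$ has a standard open subgroup of finite index.
\end{prop}

\begin{proof}
We may assume that the image of $B$ in each factor is Zariski connected. Let $Y$ be a composition factor of the $B$-module $K_v^{n_v}$, and let $\nu$ be a $B$-invariant probability measure on $\mathbb P(Y)$.

Suppose that $B$ has unbounded image in $\mathrm{PGL}(Y)$. Then scalar multiples of a sequence in $B$ converge to a non-zero singular endomorphism of $Y$. Either its kernel has positive mass, or $\nu$ is carried by its image. Among the subspaces of least dimension having positive mass, those of maximal mass form a finite $B$-invariant set of proper subspaces. By connectedness each of them is invariant, a contradiction.

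So the image is bounded. On an open subgroup of finite index $\dim(Y)$ divides $\mathrm{val}(\det b|_Y)$. On this subgroup $b\mapsto\pi_v^{-\mathrm{val}(\det b|_Y)/\dim(Y)}\,b|_Y$ is a homomorphism with bounded image, which therefore preserves a lattice.
\end{proof}

From here until the end of \S\ref{ss:cohB}, the group $B$ is standard. Let $V_1,\dots,V_n$ be the additive groups of the blocks above the diagonal, for all $v$, listed by non-decreasing distance from the diagonal. As a space $U=V_1\times\dots\times V_n$, and
\begin{equation}\label{eq:mult}
(uw)_i=u_i+w_i+(\text{a sum of products $u_jw_k$ with $j,k<i$}).
\end{equation}
Thus $U^{(i)}=V_1\times\dots\times V_i$ is a quotient group of $U$, in which $V_i$ is central and acts by addition on the last coordinate. An element of $U$ and its image in $U^{(i)}$ will often be denoted by the same letter.

Let $V_i(k)\subseteq V_i$ consist of the blocks with entries in $\pi_v^{-k}\mathfrak o_v$. The \emph{level} of $z\in V_i$ is the least $k$ with $z\in V_i(k)$, and the level of $0$ is $-\infty$. The group $T$ acts on $U$ coordinatewise, and
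\begin{equation}\label{eq:alpha}
t\,V_i(k)\,t^{-1}=V_i(k+\alpha_i(t))
\end{equation}
for homomorphisms $\alpha_i\colon T/T_0\to\Z$. We regard the $\alpha_i$ as linear forms on $E$ which are integral on $\Lambda$. Finally, $U\rtimes T$ acts on $U$, and on each $U^{(i)}$, by
\[
(wt)\ast u=w\cdot tut^{-1}\qquad(u,w\in U,\ t\in T).
\]

\subsection{Active indices}
A subset $Y\subseteq N$ will be called \emph{$i$-bounded} if $Y\ast1$ has relatively compact image in $U^{(i)}$. Every subset is $0$-bounded. As $B$ is closed, the $n$-bounded subsets are the relatively compact ones. The index $i$ is \emph{inactive} if every $(i-1)$-bounded subset of $N$ is $i$-bounded, and \emph{active} otherwise.

\begin{lem}\label{lem:compact}
An element $b\in B$ compacts $N$ if, and only if, $\alpha_i(\bar b)<0$ for all active $i$. Hence $B$ is compacting if, and only if, some $x\in E$ satisfies $\alpha_i(x)<0$ for all active $i$.
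\end{lem}

\begin{proof}
Let $s$ be the $T$-component of $b$. For $g=ut\in UT_0$ put $g_i=u_i$. By \eqref{eq:mult}, $(bgb^{-1})_i-sg_is^{-1}$ is a continuous function of $u_1,\dots,u_{i-1}$ and $t$. So for every $(i-1)$-bounded set $Y\subseteq N$ there is an integer $c$ with
\begin{equation}\label{eq:conj}
(bgb^{-1})_i\in sg_is^{-1}+V_i(c)\qquad\text{for all $g\in Y$.}
\end{equation}
Consider the following statement.
\begin{itemize}
\item[$(C_i)$] If $Y\subseteq N$ is $i$-bounded, so is $\bigcup_{k\geq0}b^kYb^{-k}$. Moreover, there is an $i$-bounded set which, for each $g\in N$, contains $b^kgb^{-k}$ for all large $k$.
\end{itemize}
The statement $(C_0)$ is trivial. If $i$ is inactive, then $(C_{i-1})$ and $(C_i)$ coincide. If $\alpha_i(\bar b)<0$, then $(C_{i-1})$ implies $(C_i)$ by \eqref{eq:alpha} and \eqref{eq:conj}. As $(C_n)$ implies that $b$ compacts $N$, the condition is sufficient.

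Otherwise let $i$ be the first active index with $\alpha_i(\bar b)\geq0$. Choose a set $Y\subseteq N$ which is $(i-1)$-bounded but not $i$-bounded. By $(C_{i-1})$ we may assume that $bYb^{-1}\subseteq Y$. If $g\in Y$ and $g_i$ has level greater than $c$, then by \eqref{eq:conj} the level of $(b^kgb^{-k})_i$ does not decrease with $k$. The levels of the $g_i$, $g\in Y$, are unbounded, so $b$ does not compact $N$.

The last assertion holds because a non-empty open cone in $E$ meets $\Lambda$.
\end{proof}

\section{Cell complexes over a euclidean space}

\subsection{Boxes}
Cut $E$ along the hyperplanes on which a non-zero $\alpha_i$ or a coordinate function takes an integer value. This decomposes $E$ into relatively open polytopes, the \emph{cells}, which fall into finitely many $\Lambda$-orbits. The cube $Q=[0,1]^r$ is a union of cells. Cells of dimension $r$ are called \emph{chambers}, and $\tau\leq\sigma$ means that $\tau$ lies in the closure of $\sigma$.

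For $m\in\Z^i$ and $x\in E$ put
\begin{align*}
U^m_x&=\textstyle\prod_{j\leq i}V_j\big(m_j+\lfloor\alpha_j(x)\rfloor\big)\subseteq U^{(i)},\\
O_x&=\{\,b\ast1\mid b\in B,\ x\in\bar b+Q\,\},\\
X^m_x&=\{\,uU^m_x\mid u\in O_x\,\}.
\end{align*}
These sets depend only on the cell containing $x$, so we also index them by cells. For $\tau\leq\sigma$ one has $U^m_\sigma\subseteq U^m_\tau$ and $O_\sigma\subseteq O_\tau$. For $b\in B$ one has
\begin{equation}\label{eq:equiv}
b\ast(uU^m_x)=(b\ast u)U^m_{x+\bar b},\qquad b\ast O_x=O_{x+\bar b}.
\end{equation}
When the boxes involved are subgroups, there are natural maps $X^m_\sigma\to X^m_\tau$ for $\tau\leq\sigma$, and $X^a_\sigma\to X^m_\sigma$ for $a\leq m$ coordinatewise. There is also a projection $X^m_\sigma\to X^{m'}_\sigma$, where $m'=(m_1,\dots,m_{i-1})$.

\subsection{Admissible tuples}
Fix a finite set $\caR\subseteq B$ which maps onto $\Lambda\cap(Q-Q)$. The empty tuple is \emph{admissible}. A tuple $m\in\Z^i$, $i\geq1$, is \emph{admissible} if $m'$ is admissible and
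\begin{itemize}
\item[$(A_1)$] for $x\in Q$ the box $U^m_x$ is a subgroup of $U^{(i)}$ containing $\caR\ast1$;
\item[$(A_2)$] for $\tau\leq\sigma$ the map $X^m_\sigma\to X^{m'}_\sigma\times_{X^{m'}_\tau}X^m_\tau$ is surjective;
\item[$(A_3)$] if $i$ is inactive, then all maps $X^m_\sigma\to X^{m'}_\sigma$ are bijective.
\end{itemize}
By \eqref{eq:alpha}, condition $(A_1)$ makes $U^m_x$ a subgroup for all $x\in E$. It also implies that \emph{$N$ is transitive on each $X^m_x$}. Indeed, by \eqref{eq:equiv} we may take $x\in Q$. Then $x\in\bar b+Q$ forces $b=gb_0$ with $g\in N$ and $b_0\in\caR$, whence $(b\ast1)U^m_x=g\ast U^m_x$.

For admissible $a,m\in\Z^i$ we write $a\preceq m$ if $i=0$, or if $a'\preceq m'$, $a_i\leq m_i$ and
\begin{itemize}
\item[$(A_4)$] for all $\sigma$ the map $X^a_\sigma\to X^{a'}_\sigma\times_{X^{m'}_\sigma}X^m_\sigma$ is surjective.
\end{itemize}
Note that $a\preceq a$.

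\begin{lem}\label{lem:adm}
Let $m'\in\Z^{i-1}$ be admissible. Then $m=(m',m_i)$ is admissible for all large $m_i$. If $a\in\Z^i$ is admissible and $a'\preceq m'$, then also $a\preceq m$ for all large $m_i$.
\end{lem}

\begin{proof}
By \eqref{eq:equiv} only the finitely many cells in $Q$ need to be considered. For large $m_i$ the box $U^m_\sigma$ contains $\caR\ast1$, and by \eqref{eq:mult} it is closed under multiplication. Being compact, it is then a subgroup. This is $(A_1)$.

For $(A_2)$ it suffices, by transitivity, to lift the pairs of the form $(\eta,U^m_\tau)$. Only finitely many $\eta\in X^{m'}_\sigma$ lie in $U^{m'}_\tau$. Write each of them as $wU^{m'}_\sigma$ with $w\in O_\sigma$. For large $m_i$ all these $w$ lie in $U^m_\tau$, and then $wU^m_\sigma$ lifts $(\eta,U^m_\tau)$. In the same way, for the finitely many $\eta=wU^{a'}_\sigma\subseteq U^{m'}_\sigma$ the coset $wU^a_\sigma$ lifts $(\eta,U^m_\sigma)$ when $m_i$ is large. This is $(A_4)$.

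The stabilizer of $U^{m'}_\sigma$ in $N$ is $(i-1)$-bounded. If $i$ is inactive, it is $i$-bounded, and so it stabilizes $U^m_\sigma$ for large $m_i$. Transitivity now gives $(A_3)$.
\end{proof}

We fix an admissible $a\in\Z^n$. By Lemma~\ref{lem:adm} we may also fix admissible tuples
\begin{equation}\label{eq:seq}
a=m^0\leq m^1\leq\cdots\quad\text{with $a\preceq m^j$ and $\lim_j m^j_i=\infty$ for all $i$.}
\end{equation}
In the rest of this section $m\in\Z^n$ is admissible with $a\preceq m$, and $m(i)=(m_1,\dots,m_i)$.

\subsection{Sections}
Put
\[
\caA^{(i)}=\{\,u\in U^{(i)}\mid uU^{a(i)}_x\in X^{a(i)}_x\ \text{for all $x\in E$}\,\},\qquad\caA=\caA^{(n)}.
\]
A point of $\caA$ thus selects an element of $X^a_x$ for every $x$. The set $\caA$ is closed in $U$ and $B$-invariant, and $\caA^{(i)}$ projects into $\caA^{(i-1)}$. For $u\in\caA^{(i-1)}$ let
\[
A(u)=\{\,z\in V_i\mid(u,z)\in\caA^{(i)}\,\}.
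\]

\begin{lem}\label{lem:lift}
Let $u\in\caA^{(i-1)}$.
\begin{itemize}
\item[(a)] If $u$ lies in the projection of $\xi\in X^{m(i)}_x$, then $(u,z)\in\xi$ for some $z\in A(u)$.
\item[(b)] If $i$ is active, then $A(u)$ is unbounded.
\end{itemize}
\end{lem}

\begin{proof}
(a) By $(A_4)$, $\xi$ contains an element of $X^{a(i)}_x$ whose projection contains $u$. So we may assume that $m=a$. For a cell $\sigma$ put
\[
y(\sigma)=a_i+\lfloor\alpha_i(\sigma)\rfloor,\qquad A_\sigma=\{\,z\in V_i\mid(u,z)U^{a(i)}_\sigma\in X^{a(i)}_\sigma\,\}.
\]
Then $A_\sigma$ is a union of cosets of $V_i(y(\sigma))$, and $A(u)=\bigcap_\sigma A_\sigma$. We claim that
\begin{equation}\label{eq:face}
A_\tau=A_\sigma+V_i(y(\tau))\qquad\text{for $\tau\leq\sigma$.}
\end{equation}
The inclusion $\supseteq$ is clear. If $z\in A_\tau$, then $(A_2)$ provides an element of $X^{a(i)}_\sigma$ which lies in $(u,z)U^{a(i)}_\tau$ and projects onto $uU^{a(i-1)}_\sigma$. It contains a point $(u,z')$, and then $z'\in A_\sigma$ and $z'-z\in V_i(y(\tau))$.

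The cells with $y(\sigma)=k$ form a convex, hence connected, subset of $E$. By \eqref{eq:face} they all have the same set $A_\sigma$, which we call $A[k]$. If $\alpha_i=0$ on $E$, this proves (a). Otherwise every integer $k$ occurs, and \eqref{eq:face} gives $A[k]=A[k-1]+V_i(k)$. Let $l=y(x)$ and $(u,z_l)\in\xi$, so that $z_l\in A[l]$. For $k\leq l$ choose successively $z_{k-1}\in A[k-1]\cap(z_k+V_i(k))$. The $z_k$ converge, as $k\to-\infty$, to a point $z\in z_l+V_i(l)$ which lies in every $A[k]$.

(b) Suppose that $A(u)$ is bounded. By (a), one fibre of $X^{a(i)}_0\to X^{a(i-1)}_0$ is finite. By transitivity all fibres are finite. As $N\ast1\subseteq O_0$, every $(i-1)$-bounded subset of $N$ is then $i$-bounded.
\end{proof}

Repeated use of (a) shows that every $\xi\in X^m_x$ meets $\caA$. Hence, for each $x\in E$, the sets $\xi\cap\caA$ with $\xi\in X^m_x$ form a partition of $\caA$ into non-empty compact open subsets.

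\subsection{Least points}
Choose a total order on $V_i$ in which elements of higher level are \emph{smaller}, and in which the elements of any given level are well-ordered. A non-empty subset of $V_i$ then has a least element exactly when it is bounded. Order $U$ lexicographically, beginning with the first coordinate. Every non-empty bounded subset of $U$ has a least element.

For $u\in\caA$ let $h_i(u)\in\Z\cup\{\pm\infty\}$ be the supremum of the integers $k$ such that
\begin{equation}\label{eq:h}
u_i=\min\big(A(u_1,\dots,u_{i-1})\cap(u_i+V_i(k))\big).
\end{equation}
Then \eqref{eq:h} holds exactly for $k\leq h_i(u)$. The number $h_i(u)$ does not depend on $m$. By Lemma~\ref{lem:lift}(b),
\begin{equation}\label{eq:hfin}
h_i(u)<\infty\qquad\text{if $i$ is active.}
\end{equation}

\begin{lem}\label{lem:convex}
For $u\in\caA$ let $\Omega^m_u=\{\,x\in E\mid u=\min(\caA\cap uU^m_x)\,\}$. Then
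\[
\Omega^m_u=\{\,x\in E\mid m_i+\lfloor\alpha_i(x)\rfloor\leq h_i(u)\ \text{for all $i$}\,\}.
\]
In particular, $\Omega^m_u$ is an open convex union of cells, possibly empty.
\end{lem}

\begin{proof}
Put $k_i=m_i+\lfloor\alpha_i(x)\rfloor$. Suppose that $k_i\leq h_i(u)$ for all $i$. Let $w\in\caA\cap uU^m_x$ differ from $u$ first in the coordinate $i$. Then $w_i\in A(u_1,\dots,u_{i-1})\cap(u_i+V_i(k_i))$, so $w_i>u_i$ and $w>u$.

If $k_i>h_i(u)$ for some $i$, this intersection contains an element $z<u_i$. The point $(u_1,\dots,u_{i-1},z)\in\caA^{(i)}$ lies in the projection of $uU^m_x$. By Lemma~\ref{lem:lift}(a) it extends to a point $w\in\caA\cap uU^m_x$, and $w<u$.

The inequalities can be written as $\alpha_i(x)<h_i(u)+1-m_i$, whence the last assertion.
\end{proof}

\subsection{Cochains with finite support}
Let $X^m$ be the complex whose cells are the pairs $(\sigma,\xi)$ with $\xi\in X^m_\sigma$. The faces of $(\sigma,\xi)$ are the pairs $(\tau,\xi U^m_\tau)$ with $\tau\leq\sigma$. We orient the cells of $E$ in a $\Lambda$-invariant way, giving the chambers the orientation of $E$, and lift the orientations and incidence numbers to $X^m$. The complex $X^m$ is locally finite. The group $B$ acts on it with finitely many orbits of cells. The stabilizers are conjugates of the compact open subgroups $N\cap U^m_\sigma T_0$, $\sigma\subseteq Q$.

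For an abelian group $M$ let $C^\bullet_c(X^m,M)$ be the complex of finitely supported cochains. Define
\[
\varepsilon\colon C^r_c(X^m,M)\to\Cc(\caA,M),\qquad\varepsilon(c)=\sum_{(\sigma,\xi)}c(\sigma,\xi)\cdot1_{\xi\cap\caA},
\]
and let $D^m(M)$ be its image. The map $\varepsilon$ vanishes on coboundaries, because a cell of codimension $1$ in $E$ lies on two chambers with opposite incidence numbers. It also commutes with pull-back along the maps $X^{m^j}\to X^{m^{j+1}}$. In particular, the groups $D^{m^j}(M)$ form a descending chain.

\begin{prop}\label{prop:exact}
The sequence
\[
0\longrightarrow C^0_c(X^m,M)\longrightarrow\cdots\longrightarrow C^r_c(X^m,M)\overset{\varepsilon}{\longrightarrow}D^m(M)\longrightarrow0
\]
is exact. If $f\in D^m(M)$ is non-zero and $u$ is the least point of its support, then $\Omega^m_u\neq\emptyset$.
\end{prop}

\begin{proof}
Let $\Omega=(-l,l)^r$ for a positive integer $l$, and let $U'$ be a compact open subgroup of $U$ containing $U^m_x$ for all $x\in\Omega$. There are finitely many cells $(\sigma,\xi)$ with $\sigma\subseteq\Omega$ and $\xi\subseteq U'$, and the cochains supported on them form a subcomplex $C$. These subcomplexes exhaust $C^\bullet_c(X^m,M)$, so it suffices to study $C$.

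Give $(\sigma,\xi)$ the \emph{label} $\min(\xi\cap\caA)$. The label of a cell is at least that of each of its faces. So the cochains supported on the cells with label $\geq u$ form a subcomplex, and $C$ acquires a finite filtration indexed by the labels which occur. The cells with label $u$ are the pairs $(\sigma,uU^m_\sigma)$ with $\sigma\subseteq\Omega\cap\Omega^m_u$. The corresponding filtration quotient is therefore the cellular complex computing $H^\bullet_c(\Omega\cap\Omega^m_u,M)$. By Lemma~\ref{lem:convex}, $\Omega\cap\Omega^m_u$ is open and convex. Hence this cohomology is $M$ in degree $r$ and zero elsewhere, and each class has a representative on any chosen chamber $\sigma_u\subseteq\Omega\cap\Omega^m_u$.

It follows that $H^k(C)=0$ for $k\neq r$, and that each class in $H^r(C)$ is represented by a cochain $c$ supported on the cells $(\sigma_u,uU^m_{\sigma_u})$, one for each label. Suppose that $c\neq0$, and let $u$ be the least label at which $c$ has a non-zero value. Then $\varepsilon(c)$ takes this value at $u$, and vanishes at all smaller points. Thus $\varepsilon$ is injective on $H^r(C)$, and the least point of the support of $\varepsilon(c)$ is a label.
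\end{proof}

\begin{prop}\label{prop:dich}
If $B$ is compacting, then $D^{m^j}(M)=D^a(M)$ for all $j$. Otherwise $\bigcap_jD^{m^j}(M)=0$.
\end{prop}

\begin{proof}
Let $B$ be compacting, let $m=m^j$, and let $\sigma$ be a chamber. By Lemma~\ref{lem:compact} there is a chamber $\sigma'$ such that
\begin{equation}\label{eq:far}
m_i+\lfloor\alpha_i(\sigma')\rfloor\leq a_i+\lfloor\alpha_i(\sigma)\rfloor\qquad\text{for all active $i$.}
\end{equation}
Let $u,w\in\caA$ with $u^{-1}w\in U^m_{\sigma'}$. Then $uU^{a(i)}_\sigma=wU^{a(i)}_\sigma$ by induction on $i$: the step follows from \eqref{eq:far} if $i$ is active, and from $(A_3)$ if it is not. So the partition of $\caA$ given by $X^m_{\sigma'}$ refines the one given by $X^a_\sigma$. Hence $D^a(M)\subseteq D^m(M)$.

Now let $f\neq0$ lie in every $D^{m^j}(M)$, and let $u$ be the least point of its support. By \eqref{eq:seq} and \eqref{eq:hfin} there is a $j$ with $m^j_i>h_i(u)$ for all active $i$. By Proposition~\ref{prop:exact} there is a point $x\in\Omega^{m^j}_u$. By Lemma~\ref{lem:convex} it satisfies $\alpha_i(x)<0$ for all active $i$. So $B$ is compacting by Lemma~\ref{lem:compact}.
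\end{proof}

\section{Discrete cohomology of closed linear groups}

In this section $R$ is $\Z$ or $\Q$, and $M$ is an $R$-module. We write $\dH^\bullet(R[G],-)$ for the derived functors of the fixed point functor on discrete $R[G]$-modules (cf. \cite[\S2.5]{CW}). The group $G$ acts on $\Cc(G,M)$ by left translation.

\subsection{The cohomology of a standard group}\label{ss:cohB}
Let $C_\bullet(X^m)$ be the cellular chain complex over $R$. Evaluation at $1\in B$ gives an isomorphism
\begin{equation}\label{eq:eval}
\Hom_B(C_\bullet(X^m),\Cc(B,M))\simeq C^\bullet_c(X^m,M),
\end{equation}
as one checks on each summand $R[B/\caO]$ with $\caO$ compact and open.

Any two elements of $O_\sigma$ lie in one coset of $U^{m^j}_\sigma$ for large $j$. So $\varinjlim_jC_\bullet(X^{m^j})$ is the chain complex of $E$. The mapping telescope of the complexes $C_\bullet(X^{m^j})$ is therefore a resolution of $R$, of length $r+1$, by direct sums of modules $R[B/\caO]$. For $R=\Q$ these are projective (cf. \cite[Prop.~3.2]{CW}), so $\ccd_\Q(B)\leq r+1$.

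As an $\caO$-module, $\Cc(B,M)$ is coinduced from the trivial subgroup. Hence $\dExt^k_{R[B]}(R[B/\caO],\Cc(B,M))=0$ for $k>0$ (cf. \cite[\S2.9]{CW}), and the telescope computes the cohomology of $\Cc(B,M)$ for $R=\Z$ as well. This gives Milnor's exact sequence
\begin{equation}\label{eq:milnor}
0\to\limone H^{k-1}_c(X^{m^j},M)\to\dH^k(R[B],\Cc(B,M))\to\varprojlim H^k_c(X^{m^j},M)\to0.
\end{equation}

\begin{thm}\label{thm:B}
Let $B$ be standard. Put $d=r$ if $B$ is compacting, and $d=r+1$ otherwise.
\begin{itemize}
\item[(a)] $\dH^k(R[B],\Cc(B,M))=0$ for all $k\neq d$ and all $M$.
\item[(b)] Let $M$ be non-zero and countable. Then $\dH^d(R[B],\Cc(B,M))$ is isomorphic to $D^a(M)\neq0$ if $B$ is compacting, and is uncountable otherwise.
\item[(c)] $\ccd_\Q(B)=d$. If $B$ is compacting, it is of type $\FP$.
\end{itemize}
\end{thm}

\begin{proof}
Put $D_j=D^{m^j}(M)$. By Proposition~\ref{prop:exact} and \eqref{eq:milnor}, the cohomology is $\bigcap_jD_j$ in degree $r$, is $\limone D_j$ in degree $r+1$, and vanishes elsewhere. So Proposition~\ref{prop:dich} gives (a) and the first case of (b).

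In the second case the $D_j$ are non-zero and have trivial intersection. The chain thus decreases strictly infinitely often, and $\varprojlim D_0/D_j$ is uncountable. As $D_0$ is countable, $\limone D_j=(\varprojlim D_0/D_j)/D_0$ is uncountable. Taking $M=R=\Q$ one obtains $\ccd_\Q(B)=r+1$.

Let $B$ be compacting and $R=\Q$. The $C_\bullet(X^{m^j})$ are bounded complexes of finitely generated projective modules. The functor $\Hom_B(-,\Bi(B))$ is a duality on such modules (cf. \cite[\S4.4]{CW}). By \eqref{eq:eval} and Propositions~\ref{prop:exact} and~\ref{prop:dich}, it takes the transition maps to quasi-isomorphisms, hence to homotopy equivalences. So the transition maps are themselves homotopy equivalences. Thus $C_\bullet(X^a)$ has the homology of $E$, and is a finite projective resolution of $\Q$ of length $r$. Together with (b) this proves (c).
\end{proof}

\subsection{Cocompact subgroups}

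\begin{prop}\label{prop:cocomp}
Let $H$ be a closed cocompact subgroup of a closed linear group $G$. Then
\[
\dH^\bullet(R[G],\Cc(G,M))\simeq\dH^\bullet(R[H],\Cc(H,M)),
\]
compatibly with right translation by $H$. Moreover, $\ccd_\Q(G)=\ccd_\Q(H)$.
\end{prop}

\begin{proof}
For a discrete $H$-module $W$, the module $\dcoind_H^G(W)$ consists of the $H$-equivariant maps $G\to W$ which are right invariant under some open subgroup. The functor $\dcoind_H^G$ is right adjoint to restriction and preserves injectives (cf. \cite[\S2.3]{CW}). It is exact, because lifts can be chosen locally on the profinite space $H\backslash G$. Hence $\dH^\bullet(R[G],\dcoind_H^G(W))\simeq\dH^\bullet(R[H],W)$.

Sending $f$ to the map $g\mapsto(g\cdot f)|_H$ defines a homomorphism $\Cc(G,M)\to\dcoind_H^G(\Cc(H,M))$. Its inverse sends $\varphi$ to the function $g\mapsto\varphi(g^{-1})(1)$, which has compact support since $H$ is cocompact. This proves the first assertion.

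The group $G$ is closed in $\prod_v\SL_{n_v+1}(K_v)$. By \cite[Thm.~A, Prop.~3.7]{CW}, $c=\ccd_\Q(G)$ is finite and $\ccd_\Q(H)\leq c$. Each $\Q[G/\caO]$, with $\caO$ compact and open, is a direct summand of $\Cc(G,\Q)$. So every rational discrete module is a quotient of $\Cc(G,M)$ for some $\Q$-vector space $M$. The functor $\dH^c(G,-)$ is right exact and non-zero, so it is non-zero on some $\Cc(G,M)$. The first assertion now gives $\ccd_\Q(H)\geq c$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Part (a) follows from Theorem~\ref{thm:B} and Proposition~\ref{prop:cocomp}.

If $B$ is compacting, it is of type $\FP_\infty$, and so it is compactly generated (cf. \cite[\S5.3]{CW}). Then $G$ is compactly generated and quasi-isometric to $B$. For such groups type $\FP_k$ is a quasi-isometry invariant (cf. \cite{CC}). Hence $G$ is of type $\FP_\infty$, and by (a) it is a rational duality group. A rational duality group is of type $\FP_{r+1}$ by definition.

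If $G$ is of type $\FP_{r+1}$, then $\dH^{r+1}(G,\Bi(G))$ is a subquotient of $\Hom_G(P,\Bi(G))$ with $P$ finitely generated. It is countable, since $G$ is second countable. So $B$ is compacting by Theorem~\ref{thm:B}(b).
\end{proof}

\begin{rem}\label{rem:sharp}
(a) The group $\Z^2\ast\Z$ is a discrete subgroup of $\SL_3(K)$ (cf. \cite{DKT}). It is of type $\FP$, and its cohomology with coefficients in the rational group algebra is non-zero in degrees $1$ and $2$. So the amenable subgroup is needed in Theorem B.

(b) Linearity is needed as well. Let $B=(\Z/2\Z)\wr\Z^2$, with base group $N$. For $x\in\R^2$ and $j\geq1$ let $N^j_x$ be generated by the lamps at sup-distance at most $j$ from $x$. The derivation of \eqref{eq:milnor} applies to the complexes $X^j$ with fibres $N/N^j_x$ over the square tiling of $\R^2$. For a character $\chi\colon N\to\{\pm1\}$, the exact functor $(-\otimes\chi)_N$ takes $H^k_c(X^j,\Q)$ to $H^k_c(\Omega^j_\chi,\Q)$, where $\Omega^j_\chi$ is the complement of the closed $j$-neighbourhood of the support of $\chi$.

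Let $l\geq2$. If the support is $\{(0,0),(2l,0)\}$, the image of $H^1_c(\Omega^j_\chi,\Q)$ in $H^1_c(\Omega^1_\chi,\Q)$ drops at $j=l$. If the support is $\Z^2\setminus(-l,l)^2$, the same happens for $H^2_c$. As $l$ is arbitrary, the towers $H^k_c(X^j,\Q)$, $k=1,2$, fail the Mittag-Leffler condition. A tower of countable groups with this property has non-zero $\limone$ (cf. \cite{Gr}). Hence $H^k(B,\Q[B])\neq0$ for both $k=2$ and $k=3$.
\end{rem}

The group in (b) is not of type $\FP$, and the following question is not settled here.

\begin{ques}
Is every soluble t.d.l.c. group of type $\FP$ a rational duality group?
\end{ques}

\section{Algebraic groups over a non-archimedean local field}

\subsection{Structure theory}\label{ss:structure}
Let $\bG$, $\bS$, $\bV$ and $G$ be as in Theorem A, and let $\pi$ be a uniformizer of $K$. The group $\bL=\bG/\bV$ is quasi-reductive, $\bS$ maps isomorphically onto a maximal split torus of $\bL$, and $G/\bV(K)=\bL(K)$. For a cocharacter $\lambda$ acting on a smooth connected affine group $\mathbf H$ we use the subgroups $P_{\mathbf H}(\lambda)=U_{\mathbf H}(\lambda)\rtimes Z_{\mathbf H}(\lambda)$ of \cite[\S2.1]{CGP}. They are smooth and connected, and their Lie algebras are the sums of the weight spaces of weight $\geq0$, $>0$ and $=0$, respectively.

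The following facts are classical when $\bL$ is reductive, in particular in characteristic $0$. In general (a) is contained in \cite[Thm.~C.2.15]{CGP}, while (b) and (c) follow from the Bruhat--Tits theory of quasi-reductive groups and the Iwasawa decomposition (cf. \cite{So}, and also \cite{Lo}).

\begin{fact}\label{fact:alg}
\textup{(a)} The non-zero weights of $\bS$ on $\Lie(\bL)$ form a root system $\Phi$. Its Weyl group is induced by the normalizer of $\bS$ in $G$.

\textup{(b)} Let $\mu$ be a cocharacter of $\bS$ on which no root vanishes, and let $\bU\subseteq\bG$ be the preimage of $U_{\bL}(\mu)$. Then $\bU$ is split unipotent, and $B=\bU(K)\bS(K)$ is closed and cocompact in $G$.

\textup{(c)} The group $\bL(K)$ acts isometrically, properly and cocompactly, with open stabilizers, on its extended building $\mathcal B$. This $r$-dimensional space is the product of a locally finite affine building and a euclidean space on which $\bL(K)$ acts through a lattice of translations.
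\end{fact}

Since $\bU\rtimes\bS$ is split soluble, there is an embedding $\bG\subseteq\GL_n$ in which $\bU$ is upper unitriangular and $\bS$ is diagonal. So $B$ is standard, with blocks of size $1$. One has $N=\bU(K)S_0$, where $S_0$ is the maximal compact subgroup of $\bS(K)$. The elements $\lambda(\pi)$, for $\lambda$ a cocharacter of $\bS$, represent $B/N\simeq\Z^r$.

\begin{lem}\label{lem:H}
The group $B$ is compacting if, and only if, \textup{(H)} holds. In this case the cocharacter in \textup{(H)} can be chosen so that all roots vanish on it.
\end{lem}

\begin{proof}
Suppose that $\lambda$ satisfies (H). The set of weights on $\Lie(\bV)$ is invariant under the Weyl group. So the sum $\lambda_0$ of the Weyl translates of $\lambda$ also satisfies (H), and all roots vanish on it. For large $k$ the cocharacter $\lambda_1=k\lambda_0+\mu$ is positive on all weights of $\Lie(\bU)$. Then $\bU=U_{\bU}(\lambda_1)$. So $\lambda_1(\pi)$ contracts $\bU(K)$, and hence compacts $N$.

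Conversely, let $B$ be compacting. By Lemma~\ref{lem:compact}, some element $b=\lambda(\pi)$ compacts $N$. For $u\in\bU(K)$ the sequence $(b^kub^{-k})_{k\geq0}$ is bounded, so the matrix entries of $u$ of negative weight vanish. As $\bU(K)$ is Zariski dense in $\bU$, one has $\bU=P_{\bU}(\lambda)$. Its quotient $Z_{\bU}(\lambda)$ is then split unipotent. The $K$-points of $Z_{\bU}(\lambda)$ commute with $b$, so they lie in a compact set. Hence $Z_{\bU}(\lambda)=1$, and $\lambda$ is positive on all weights of $\Lie(\bU)\supseteq\Lie(\bV)$.
\end{proof}

Parts (a) and (b) of Theorem A follow from Lemma~\ref{lem:H} and Theorem B.

\subsection{Classifying spaces and the dualizing module}
We use the transitivity principle of \cite[Prop.~5.1]{LW}. It is stated there for discrete groups, and the construction is the same when all stabilizers are open. Let $Y$ be a $G$-CW-complex with open stabilizers in which each compact subgroup has a contractible fixed point set. Suppose that each cell stabilizer acts on a tree with compact open stabilizers. Replacing each cell by its product with this tree gives an $\uE(G)$-space of dimension at most $\dim(Y)+1$. It is cocompact if the actions on $Y$ and on the trees are.

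\begin{proof}[Proof of Theorem A\textup{(c)}]
The rational chain complex of an $\uE(G)$-space is a projective resolution of $\Q$. So such a space has dimension at least $d$.

Take first $Y=\mathcal B$, suitably subdivided. It is a complete $\mathrm{CAT}(0)$ space, so the fixed point sets of compact subgroups are contractible. A cell stabilizer in $G$ contains $\bV(K)$ as a cocompact normal subgroup. It is therefore an ascending union of a sequence of compact open subgroups, and acts on a tree as required (cf. \cite[\S5.6]{CW}). This gives an $\uE(G)$-space of dimension at most $r+1$, and settles the case in which (H) fails.

Now assume (H). If $\bV=1$, take $X=\mathcal B$. Otherwise choose $\lambda$ as in the last assertion of Lemma~\ref{lem:H}. Then $\bG=P_{\bG}(\lambda)=\bV\rtimes Z_{\bG}(\lambda)$, and $Z_{\bG}(\lambda)\simeq\bL$. The element $t=\lambda(\pi)$ contracts $\bV(K)$ and is central in $\bL(K)$. It acts on $\mathcal B$ as a non-trivial translation of the euclidean factor. Let $Y$ be obtained from $\mathcal B$ by dividing this factor by the direction of $t$. It is a complete $\mathrm{CAT}(0)$ space and, after subdivision, a cocompact $G$-CW-complex of dimension $r-1$.

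A cell stabilizer in $\bL(K)$ acts properly by translations on a line in $\mathcal B$. So it has the form $C\rtimes\langle s\rangle$, with $C$ compact and $s^k\in tC$ for some $k\geq1$. Then $s$ also contracts $\bV(K)$. Let $\caO_0\supseteq C$ be a compact open subgroup of $\bV(K)C$. The union of the groups $s^j\caO_0s^{-j}$, $j\geq0$, is bounded, so it generates a compact open subgroup $\caO$. One has $s\caO s^{-1}\subseteq\caO$ and $\bigcup_js^{-j}\caO s^j=\bV(K)C$. The cell stabilizer in $G$ is thus an ascending HNN-extension of $\caO$, and acts cocompactly on its Bass--Serre tree. The transitivity principle provides $X$.

Evaluation at $1$, as in \eqref{eq:eval}, gives $\dH^r(G,\Cc(G,\Q))\simeq H^r_c(X,\Q)$. By Proposition~\ref{prop:cocomp} and Theorem~\ref{thm:B}, this is isomorphic to $D^a(\Q)$ as a $B$-module. In the present case $O_x=\bU(K)$ for all $x$. So $\bU(K)\subseteq\caA$, and every $\xi\in X^a_x$ meets $\bU(K)$.

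Condition \eqref{eq:far} can be met for finitely many chambers $\sigma$ at once. Hence each $f\in D^a(\Q)$ is constant on the members of the partition given by a single $X^a_{\sigma'}$, and restriction to $\bU(K)$ is injective on $D^a(\Q)$. The image is spanned by the characteristic functions of the cosets of the groups $\bU(K)\cap U^a_\sigma$, for $\sigma$ a chamber. These groups form a basis of neighbourhoods of $1$, since they are permuted by $\bS(K)$ and some element of $\bS(K)$ contracts $\bU(K)$. So the image is $\Cc(\bU(K),\Q)$.
\end{proof}

\section{$S$-arithmetic groups}

We keep the notation of Theorem C. Let $H$ be the closure of the image of $\Gamma$ in $G=\prod_{v\in S}\bG(F_v)$. For a compact open subgroup $\caO$ of $H$ let $\Gamma_\caO$ be its preimage in $\Gamma$. Two classical results are needed. By the finiteness of class numbers (cf. \cite[Thm.~5.1]{Bo}), $H$ is cocompact in $G$. By \cite[\S11.4]{BS1}, the torsion-free arithmetic group $\Gamma_\caO$ is a duality group of dimension $e$, and in particular of type $\FP$.

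\begin{prop}\label{prop:arith}
Let $A$ be a free abelian group, and put $A[\Gamma]=\Z[\Gamma]\otimes A$ and $M=H^e(\Gamma_\caO,A[\Gamma_\caO])$. Then
\[
H^k(\Gamma,A[\Gamma])\simeq\dH^{k-e}(\Z[H],\Cc(H,M)).
\]
\end{prop}

\begin{proof}
The functor $\Psi(W)=\bigcup_\caO W^{\Gamma_\caO}$ from $\Gamma$-modules to discrete $H$-modules is right adjoint to restriction, so it preserves injectives. One has $\Psi(W)^H=W^\Gamma$. Hence there is a spectral sequence
\[
\dH^p(\Z[H],\Psi^q(W))\Longrightarrow H^{p+q}(\Gamma,W),\qquad\Psi^q(W)=\textstyle\varinjlim_\caO H^q(\Gamma_\caO,W).
\]
For $W=A[\Gamma]$ only $q=e$ contributes. It remains to identify $\Psi^e(W)$.

For $\caO'\subseteq\caO$, restriction followed by the projection $A[\Gamma_\caO]\to A[\Gamma_{\caO'}]$ is Shapiro's isomorphism. So $M$ is canonically independent of $\caO$, and the projections $W\to A[\Gamma_\caO]$ induce a map $\mathrm{ev}\colon\Psi^e(W)\to M$. Assign to $w\in\Psi^e(W)$ the function $\gamma\mapsto\mathrm{ev}(\gamma^{-1}w)$ on $\Gamma$. This assignment is $\Gamma$-equivariant. As $\Gamma_\caO$ is of type $\FP$,
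\[
H^e(\Gamma_\caO,W)=\textstyle\bigoplus_{\Gamma_\caO\gamma}H^e(\Gamma_\caO,A[\Gamma_\caO\gamma]).
\]
The map $w\mapsto\mathrm{ev}(\gamma^{-1}w)$ is an isomorphism from the summand of $\Gamma_\caO\gamma$ onto $M$, and it kills the other summands. Thus $H^e(\Gamma_\caO,W)$ is identified with the finitely supported $M$-valued functions on $\Gamma_\caO\backslash\Gamma=\caO\backslash H$. In the limit $\Psi^e(W)\simeq\Cc(H,M)$. This is an isomorphism of $H$-modules, since $\Gamma$ has dense image in $H$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $B=\prod_vB_v\subseteq G$, with $B_v$ as in Fact~\ref{fact:alg}(b). It is standard, with $B/N\simeq\Z^r$. By Lemma~\ref{lem:H} it is compacting exactly when (H) holds for all $v\in S$. Let $d$ be as in Theorem~\ref{thm:B}. Applying Proposition~\ref{prop:cocomp} to both $H$ and $B$, one obtains from Proposition~\ref{prop:arith} that
\[
H^k(\Gamma,A[\Gamma])\simeq\dH^{k-e}(\Z[B],\Cc(B,M)).
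\]
By Theorem~\ref{thm:B} this vanishes for $k\neq e+d$, and it is non-zero for $k=e+d$ and $A=\Z$.

The group $\Gamma$ acts on the product of the finite-dimensional spaces of Theorem~A(c). The stabilizers are of type $\FP$ and have dimension $e$. So $\ccd(\Gamma)$ is finite. It is then the top degree in which some free module has non-zero cohomology (cf. \cite[Prop.~VIII.2.3]{Br}), which is $e+d$.

If $B$ is compacting, this action can be taken cocompact. Then $\Gamma$ is of type $\FP$ (cf. \cite[Prop.~1.1]{Br2}). The group $H^{e+r}(\Gamma,\Z[\Gamma])\simeq D^a(M)\subseteq\Cc(\caA,M)$ is torsion-free because $M$ is. Hence $\Gamma$ is a duality group (cf. \cite[Thm.~VIII.10.1]{Br}). If $B$ is not compacting, then $H^{e+r+1}(\Gamma,\Z[\Gamma])$ is uncountable, so $\Gamma$ is not of type $\FP$.
\end{proof}

\end{document}
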